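\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fine}{\mathcal{C}^\dagger}
\newcommand{\finearc}{\mathcal{A}^\dagger}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pit}[1]{\medskip\noindent\textit{#1.}}

\title{Fine curve and fine arc complexes without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dickmann--Himes--Nolte--Shapiro that passing to isotopy classes is a homotopy equivalence from the fine curve complex to the curve complex. The same argument gives the contractibility of the fine arc complex.
\end{abstract}
\maketitle

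\section{Introduction}

Let $S=S_{g,b}$ be the compact connected orientable surface of genus $g$ with $b$ boundary components. By a \emph{curve} we mean a topologically embedded circle in the interior of $S$ that is homotopic neither to a point nor to a boundary component. The \emph{fine curve complex} $\fine(S)$ has a vertex for each curve and a simplex for each finite set of pairwise disjoint curves. Its $1$-skeleton goes back to the work of Bowden--Hensel--Webb \cite{BHW} on quasimorphisms of diffeomorphism groups.

Using isotopy classes in place of curves gives the \emph{curve complex} $\cc(S)$. Harer \cite[Theorem 3.5]{Harer} showed that, when nonempty, it has the homotopy type of a wedge of $m$-spheres, where
\[
m=\begin{cases}
2g-2 & \text{if } b=0,\\
2g+b-3 & \text{if } g\geq 1 \text{ and } b\geq 1,\\
b-4 & \text{if } g=0.
\end{cases}
\]
Our purpose is to give a simpler proof of the following theorem of Dickmann--Himes--Nolte--Shapiro \cite[Theorem 1.1]{DHNS}.

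\begin{theorem}\label{thm:curves}
Suppose that $g\geq 1$ or $b\geq 4$. Then the simplicial map $f\colon\fine(S)\to\cc(S)$ taking each curve to its isotopy class is a homotopy equivalence. Consequently, $\fine(S)$ has the homotopy type of a wedge of $m$-spheres.
\end{theorem}

As in \cite{DHNS}, simplices are defined by disjointness on every surface, including $S_{1,0}$, $S_{1,1}$ and $S_{0,4}$. The dimension of the spheres is quoted there as $2g+b-3$ in genus zero as well. It should read $b-4$ in that case; for instance, $\cc(S_{0,4})$ is an infinite discrete set.

The method also applies to arcs. A properly embedded topological arc in $S$ is \emph{essential} if it does not cut off a disk. The \emph{fine arc complex} $\finearc(S)$ has a simplex for each finite set of pairwise disjoint essential arcs. The next statement is \cite[Theorem 1.2]{DHNS}, together with the cases $(g,b)=(0,2),(0,3),(0,4),(1,1)$ that are excluded there.

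\begin{theorem}\label{thm:arcs}
Suppose that $b\geq 1$ and that $S$ is not a disk. Then $\finearc(S)$ is contractible.
\end{theorem}

\p{Surgery and families of maps} As in \cite{DHNS}, we deduce Theorem~\ref{thm:curves} from the contractibility of the preimages of simplices. The proof of this in \cite{DHNS} has two stages. First, the curves appearing in a sphere are replaced by curves that meet pairwise in finitely many crossings. Since topological curves can intersect wildly, this calls on dimension theory, a separation theorem from plane topology, and a lemma adapted from Shapiro \cite{Shapiro}. Second, the crossings with one curve are removed by an induction on innermost bigons.

We need neither stage, and we never examine how two of the given curves intersect. We sweep them all away from a fixed curve by continuous maps $S\to S$, and we fill in the sphere with preimages of parallel copies of the fixed curve. The maps are not required to be injective, so the homotopy extension theorem supplies them at once.

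The closest precedent is Hatcher's second proof that the cyclic cycle complex is contractible \cite{Hatcher}, which fills in a sphere with level sets of a family of maps $S\to S^1$. Families of functions were used earlier by Ivanov \cite{Ivanov} to study the curve complex. A map to $S^1$ controls the homology class of a level set, whereas a map to $S$ lets us control an isotopy class. That last step, Lemma~\ref{lem:pullback}, is a classical argument familiar from proofs of the Dehn--Nielsen theorem (see \cite[Chapter 8]{FM} or \cite{Lurie}).

\p{Outline of paper} Section~\ref{sec:key} contains a criterion for contractibility. We apply it to curves in Section~\ref{sec:curves}, which completes the proof of Theorem~\ref{thm:curves}, and to arcs in Section~\ref{sec:arcs}.

\section{Definitions and a key proposition}\label{sec:key}

This section is devoted to Proposition~\ref{prop:key}. Fix a smooth structure and a Riemannian distance $d$ on $S$, and write $N_\eps(Z)$ for the open $\eps$-neighborhood of a set $Z$. Maps are continuous, $I=[0,1]$, and simplicial complexes are identified with their geometric realizations. A \emph{disjointness complex} is a simplicial complex whose vertices are certain nonempty compact subsets of $S$, in which finitely many vertices span a simplex exactly when they are pairwise disjoint.

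\begin{proposition}\label{prop:key}
Let $X$ be a disjointness complex, and let $R\subset S$ be a closed set that meets no vertex of $X$. Suppose that there are pairwise disjoint nonempty compact sets $M,c_0,c_1,c_2,\ldots$ in $S$ with the following properties.
\begin{enumerate}
\item For each vertex $a$ of $X$, the inclusion $a\hookrightarrow S$ is homotopic to a map into $M$.
\item For each map $h\colon S\to S$ homotopic to the identity rel $R$, each $i\geq 0$ and each $\eps>0$, some vertex $a$ of $X$ satisfies $h(a)\subset N_\eps(c_i)$.
\end{enumerate}
Then $X$ is contractible.
\end{proposition}

The idea is that disjoint sets have disjoint preimages under any map. To construct suitable maps we use Borsuk's homotopy extension theorem, whose standard proof we recall.

\begin{lemma}[Borsuk]\label{lem:borsuk}
Let $Z$ be a closed subset of a compact metric space $Y$, and let $F\colon Y\to S$ be a map. Every homotopy starting at $F|_Z$ extends to a homotopy starting at $F$.
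\end{lemma}

\begin{proof}
Embed $S$ in some $\mathbb{R}^N$, with a retraction $r\colon U\to S$ from an open neighborhood. By the Tietze extension theorem, the given map $(Y\times\{0\})\cup(Z\times I)\to S$ extends to a map $G\colon Y\times I\to\mathbb{R}^N$. The set $V=\{y\mid G(\{y\}\times I)\subset U\}$ is open and contains $Z$. Choose a map $\lambda\colon Y\to I$ that equals $1$ on $Z$ and $0$ outside $V$. Then $(y,t)\mapsto r(G(y,\lambda(y)t))$ is the required homotopy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Applying (2) to the identity shows that $X$ is nonempty. Every map of a sphere to $X$ has image in a finite subcomplex. By Whitehead's theorem, it therefore suffices to show that the inclusion of each nonempty finite subcomplex $K\subset X$ is nullhomotopic. Let $B=(K\times I)/(K\times\{0\})$ be the cone with base $K=K\times\{1\}$, triangulated as usual, and let $n=\dim B$. Choose $\eps>0$ so that any two of $M,c_0,\ldots,c_n$ are at distance at least $3\eps$.

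\pit{A family of maps} For each vertex $a$ of $K$, let $K_a\subset K$ be the closed set of points at which no barycentric coordinate exceeds that of $a$. These sets cover $K$, and $K_a$ meets a simplex only if $a$ is one of its vertices. So if $a\neq a'$ and $K_a$ meets $K_{a'}$, then $a$ and $a'$ are disjoint in $S$. Hence the finitely many closed sets $K_a\times a$, together with $K\times R$, are pairwise disjoint in $K\times S$.

We may thus homotope the projection $K\times S\to S$ on each of these sets independently. On $K_a\times a$ we homotope it into $M$ using (1), and on $K\times R$ we keep it fixed. Lemma~\ref{lem:borsuk} extends this to a homotopy $K\times I\times S\to S$ of the projection. At time $0$ it does not depend on the point of $K$, so it descends to a map $B\times S\to S$, which we write as $(x,p)\mapsto h_x(p)$. Each $h_x$ is homotopic to the identity rel $R$, and
\[
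h_x(a)\subset M\quad\text{whenever } x\in K_a.
\]

\pit{Filling in the cone} By uniform continuity, there is an iterated barycentric subdivision $B'$ of $B$ such that $d(h_v(p),h_w(p))<\eps$ for all adjacent vertices $v,w$ of $B'$ and all $p\in S$. Each vertex $v$ of $B'$ is the barycenter of a simplex of the preceding subdivision. Let $i(v)\in\{0,\ldots,n\}$ be the dimension of that simplex, so that $i(v)\neq i(w)$ when $v$ and $w$ are adjacent. We assign to $v$ a set $T_v$ and a vertex $\psi(v)$ of $X$ satisfying
\[
h_v(\psi(v))\subset N_\eps(T_v).
\]
If $v\in K$, take $T_v=M$ and let $\psi(v)$ be any vertex $a$ with $v\in K_a$. If $v\notin K$, take $T_v=c_{i(v)}$ and obtain $\psi(v)$ from (2).

We claim that $\psi(v)$ and $\psi(w)$ are equal or disjoint whenever $v$ and $w$ are adjacent. If both $v$ and $w$ lie in $K$, then they lie in a common simplex of $K$, and $\psi(v)$ and $\psi(w)$ are vertices of that simplex. Otherwise $T_v$ and $T_w$ are different members of the list $M,c_0,\ldots,c_n$, and a point $p\in\psi(v)\cap\psi(w)$ would give
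\[
d(T_v,T_w)\leq d(T_v,h_v(p))+d(h_v(p),h_w(p))+d(h_w(p),T_w)<3\eps,
\]
contrary to the choice of $\eps$. This proves the claim, so $\psi$ defines a simplicial map $B'\to X$.

The restriction $\psi|_K$ is nullhomotopic because it extends over the cone. It also carries each simplex of $K$ into itself, so it is linearly homotopic to the inclusion $K\hookrightarrow X$.
\end{proof}

\section{The homotopy type of the fine curve complex}\label{sec:curves}

Throughout this section, $g\geq 1$ or $b\geq 4$. After listing the standard results that we use (Section~\ref{subsec:background}), we show that $f$ has contractible fibers over simplices (Section~\ref{subsec:fibers}) and deduce Theorem~\ref{thm:curves} (Section~\ref{subsec:proof}).

\subsection{Curves and simplicial maps}\label{subsec:background}
We need three textbook facts about curves.
\begin{enumerate}
\item[(a)] The vertices of a simplex of $\cc(S)$ have pairwise disjoint smooth representatives (see \cite[Appendix]{Epstein} and \cite[Section 1.2]{FM}).
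\item[(b)] The group $\pi_1(S)$ is torsion-free, and an embedded circle that is not nullhomotopic does not represent a proper power \cite[Proposition 1.4]{FM}.
\item[(c)] Homotopic curves are isotopic (see \cite[Theorem 2.1]{Epstein} or \cite[Proposition 1.10]{FM}).
\end{enumerate}
We also need the simplicial form of Quillen's fiber lemma.

\begin{proposition}[{see \cite[Corollary 2.7]{HV}}]\label{prop:quillen}
A simplicial map is a homotopy equivalence if the preimage of every closed simplex is contractible.
\end{proposition}

\subsection{Fibers over simplices are contractible}\label{subsec:fibers}
For a closed simplex $A$ of $\cc(S)$, the preimage $f^{-1}(A)$ is the disjointness complex of all curves whose isotopy classes are vertices of $A$.

\begin{theorem}\label{thm:fibers}
For every simplex $A$ of $\cc(S)$, the complex $f^{-1}(A)$ is contractible.
\end{theorem}

The following lemma provides condition (2) of Proposition~\ref{prop:key}.

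\begin{lemma}\label{lem:pullback}
Let $c$ be a smooth curve, let $h\colon S\to S$ be homotopic to the identity rel $\partial S$, and let $\eps>0$. Then some curve $a$ isotopic to $c$ satisfies $h(a)\subset N_\eps(c)$.
\end{lemma}

\begin{proof}
The map $h$ is the identity on $\partial S$, which misses $c$. By smooth approximation and transversality, $h$ is homotopic rel $\partial S$ to a smooth map $h'$ that is transverse to $c$ and satisfies $d(h(p),h'(p))<\eps$ for all $p$. Then $L=(h')^{-1}(c)$ is a finite union of disjoint smooth circles in the interior of $S$, and $h(L)\subset N_\eps(c)$.

Take a regular value of $h'|_L\colon L\to c$. By transversality it is also a regular value of $h'$. Since $h'$ has degree one as a self-map of $(S,\partial S)$, this value has an odd number of preimages. Some component $a$ of $L$ therefore maps to $c$ with degree $k\neq 0$. Since $h'$ is homotopic to the identity, $a$ is freely homotopic to $c^k$. By (b), $a$ is not nullhomotopic and $k=\pm1$. Thus $a$ is a curve homotopic to $c$, and by (c) it is isotopic to $c$.
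\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
Using (a), represent the vertices of $A$ by disjoint smooth curves, and let $M$ be their union. Let $c_0,c_1,\ldots\subset S\setminus M$ be pairwise disjoint smooth parallel copies of one of them. Apply Proposition~\ref{prop:key} with $X=f^{-1}(A)$ and $R=\partial S$. Condition (1) holds because every vertex of $X$ is isotopic to a component of $M$, and condition (2) holds by Lemma~\ref{lem:pullback}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curves}}\label{subsec:proof}
Theorem~\ref{thm:fibers} and Proposition~\ref{prop:quillen} show that $f$ is a homotopy equivalence. The assertion about spheres then follows from Harer's theorem. \qed

\section{The homotopy type of the fine arc complex}\label{sec:arcs}

For arcs, Proposition~\ref{prop:key} applies to the whole complex at once, because every arc can be shrunk to a point.

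\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
Since $S$ has boundary and is not a disk, it contains a smooth properly embedded nonseparating arc. Let $c_0,c_1,\ldots$ be pairwise disjoint smooth parallel copies of it, let $M$ be a point on none of them, and let $R=\emptyset$. Condition (1) of Proposition~\ref{prop:key} holds for $X=\finearc(S)$, since arcs are contractible and $S$ is path-connected.

To check (2), let $h$ be homotopic to the identity, let $c=c_i$, and let $\eps>0$. Choose a smooth map $h'$ into the interior of $S$, homotopic and $\eps$-close to $h$, such that both $h'$ and $h'|_{\partial S}$ are transverse to $c$. Then $L=(h')^{-1}(c)$ is a finite disjoint union of circles and properly embedded arcs, and $h(L)\subset N_\eps(c)$.

Choose a smooth loop $\ell$ in the interior of $S$ that is transverse to $c$ and to $L$ and meets $c$ exactly once. The loop $h'\circ\ell$ is transverse to $c$ and homotopic to $\ell$, so it meets $c$ an odd number of times. Hence $\ell$ meets some component $a$ of $L$ an odd number of times. A circle in $L$ is homotopic to its image in the arc $c$, so it is nullhomotopic, and an inessential arc separates $S$. Either would meet $\ell$ an even number of times. Therefore $a$ is an essential arc, and (2) holds.
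\end{proof}

\end{document}
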